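\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Main}[Thm]{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A^{\infty}}
\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\an}{^{an}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

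\begin{document}

\title[Characterization of Shimura varieties]
{A short proof of the characterization\\ of complex Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varshavsky proved that a complex Shimura variety of adjoint type, together
with its standard principal bundle and period map, is determined by a list
of group-theoretic properties. We give a short proof of this theorem, which
uses neither Margulis' arithmeticity theorem nor volume estimates. The
rational structure is obtained from an elementary statement on dense
subgroups and one application of the Hasse principle. In the appendix we show
that one of the properties on the list follows from the others.
\end{abstract}
\maketitle

\section{Introduction}

A complex Shimura variety is defined by transcendental means, and it is not
evident how to recognize one from its algebraic geometry. The question comes
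up whenever a variety is produced by an operation which ignores the complex
topology. Two examples are conjugation by an automorphism of $\CC$, studied
by Kazhdan \cite{Ka} (see also \cite{Mi, NR}), and $p$-adic uniformization
\cite{Ch, Va1, Va2}.

Varshavsky \cite{Va3} gave an answer which covers both. He considers triples
consisting of a tower of varieties $X$ with an action of $\bG(\Af)$, a flat
$\bG_\CC$-torsor $P$ over $X$, and a period map from $P$ to a flag variety.
His Main Theorem says that seven properties force such a triple to come from
a Shimura variety.

His proof, which is the only one known to us, has two parts. The geometric
part (see also \cite[App.~E]{Bu}) uniformizes $X$ by a Hermitian symmetric
domain, on which a group $\Delta$ of Hecke correspondences acts. The longer
arithmetic part identifies $\Delta$ with $\bG(\QQ)_+$. There one shows, using
a normal crossings compactification and Kobayashi measures, that $\Delta$ is
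an adelic lattice. Margulis' arithmeticity theorem is applied for every finite
set of places, with an extra argument at the anisotropic ones. This produces
an unknown group over an unknown number field. The field is then identified,
the local isomorphisms are glued by a form of strong approximation, and the
group is identified by Chebotarev's theorem and the Hasse principle.

The goal of this paper is to replace the arithmetic part by a direct
argument. The idea is as follows. By hypothesis, if an element of $\Delta$
has a fixed point, then its conjugation invariants are rational and are the
same at all places. This applies to all elements of $\Delta$ in a certain open
subset of $\bG(\RR)^0$. Since $\Delta$ is dense in this connected group, these
elements are Zariski dense in the image of $\Delta$ under \emph{every} linear
representation, continuous or not. It follows that all local components of
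$\Delta$, and all Galois conjugates of its complex component, are conjugate as
homomorphisms. Hence the conjugacy class of a suitable finite tuple from
$\Delta$ is a $\bG$-torsor over $\QQ$, and the tuple itself is an adelic point
of it. The Hasse principle then gives $\Delta\subset\bG(\QQ)_+$ at once.
The index is finite, because it is the degree of a map of algebraic
varieties. The two deep theorems that we use, the Hasse principle and Borel's
algebraicity theorem, are both needed in \cite{Va3} as well.

Our geometric part follows the plan of \cite[\S3]{Va2} and \cite[\S5]{Va3}
(compare \cite{NR}). We give it in full, and shorten it by letting $\Delta$
act by isometries from the start; isometry groups play a related role in
\cite[\S2]{Mi} and \cite[\S4]{Va2}. The use of elements with fixed points goes
back to Ihara and Cherednik \cite{Ch}, and recovering a rational structure
from traces is a classical idea \cite{Vi}. The last argument of Step~2 is
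taken from \cite{Va3}. No result of \cite{Va1, Va2, Va3} is used, apart from
the standard construction of the triple which appears in the statement.

In Section~2 we list the results that we quote and prove two statements on
dense subgroups. In Section~3 we define triples and their properties. The
Main Theorem is stated in Section~4 and proved in Section~5. The appendix
shows that the hypothesis on the structure group is superfluous.

\medskip
\centerline{\bf Notation and conventions}
\smallskip

1) $\bG$ is a $\QQ$-simple adjoint group, $\fg=\Lie\bG_\CC$, and
$\bG(\QQ)_+=\bG(\QQ)\cap\bG(\RR)^0$. For a group, the superscript $0$ denotes
the identity component.

2) $\mathbb A=\RR\times\Af$ is the ring of adeles of $\QQ$, and
$\cG=\bG(\CC)\times\bG(\Af)$. The components of $g\in\cG$ are
$g_\infty\in\bG(\CC)$ and $g_\ell\in\bG(\QQ_\ell)$, and similarly for
subgroups. We embed $\bG(\QQ)$ in $\cG$ diagonally.

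3) A \emph{class function} is a conjugation-invariant regular function. For
$a,b\in\bG(\CC)$ we write $a\sim b$ if all class functions agree at $a$ and $b$.

4) Numbers in references to \cite{Va3} are those of the arXiv version.

\section{Preliminaries}

\begin{Emp}\label{E:pair}
We recall some standard facts from \cite[1.2]{De} and \cite[Ch.~VIII]{He}.
A \emph{Shimura pair} $(\bG,M)$ is given by a $\bG(\RR)$-conjugacy class $M$
of non-trivial homomorphisms $h:S^1\to\bG(\RR)$ such that $\Ad h(-1)$ is a
Cartan involution and the weight decomposition for $h$ has the form
$\fg=\fg^{-1}\oplus\fg^0\oplus\fg^1$. Let $\mu_h$ be the cocharacter extending
$h$, and let $\check M$ be the variety of conjugates of the parabolic
subalgebra $\fg^{-1}\oplus\fg^0$. Sending $h$ to this subalgebra, we identify
$M$ with an open subset of $\check M(\CC)$.

Each component $M^0$ of $M$ is a simply connected orbit of $\bG(\RR)^0$. The
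stabilizers in $\bG(\RR)$ of its points are the maximal compact subgroups of
$\bG(\RR)^0$. In particular, the stabilizer of $M^0$ in $\bG(\RR)$ is
$\bG(\RR)^0$.

Let $U\subset\bG(\RR)^0$ be the set of regular elements which lie in a maximal
torus $\mathbf A\subset\bG_\RR$ with $\mathbf A(\RR)$ compact. It is open and
non-empty. Each such $\mathbf A(\RR)$ is connected and fixes a point of $M^0$.
\end{Emp}

\begin{Emp}\label{E:form}
The simple factors $\bG_i$ of $\bG_\RR$ are absolutely simple. We write
accordingly $\fg=\bigoplus\fg_i$, $\check M=\prod\check M_i$,
$M^0=\prod M^0_i$ and $\mu_h=(\mu_{h,i})$. The variety $\check M_i$ is a point
if $\bG_i(\RR)$ is compact; otherwise $\bG_i(\CC)$ acts on it faithfully.

Let $\mu$ be a conjugate of $\mu_{h,i}$, and let $\mathfrak s$ be a real form
of $\fg_i$ which contains $\Lie\mu(S^1)$ and has $\Ad\mu(-1)$ as a Cartan
involution. Then $(\mathfrak s,\mu)$ is $\bG_i(\CC)$-conjugate to
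$(\Lie\bG_i(\RR),\mu_{h,i})$. This is \cite[Prop.~1.2.2]{De} if $\mu\ne1$, and
the conjugacy of compact forms if $\mu=1$.
\end{Emp}

Besides basic facts on Lie groups and algebraic groups, and GAGA \cite{Se},
we will use the following classical results.

\begin{Thm}\label{T:known}
a) {\rm(\cite[VI, Thm.~3.4]{KN}, \cite[IV, Thm.~2.2]{He})} The isometries of a
connected Riemannian manifold, complete or not, form a Lie group in the
compact-open topology. This group acts smoothly and properly.

b) {\rm(Hasse principle for adjoint groups, \cite[Thm.~6.22]{PR})}
A $\bG$-torsor over $\QQ$ which has points over $\RR$ and over every
$\QQ_\ell$ has a rational point.

c) {\rm(\cite{BB, Bo}, \cite[Thm.~4.12]{PR})} Let $\Gamma\subset\bG(\QQ)_+$ be
a torsion-free arithmetic subgroup. Then $\Gamma\bs M^0$ is a smooth
quasi-projective variety, and all holomorphic maps to it from smooth
quasi-projective varieties are algebraic. It is projective if $\bG$ is
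anisotropic over $\QQ$, in particular if some $\bG_i(\RR)$ is compact.
\end{Thm}

The next proposition is our substitute for the arithmeticity theorem. The
first half of its proof is a noetherian argument of a familiar kind. The
second half is a known uniqueness statement (compare \cite{KLV}).

\begin{Prop}\label{P:key}
Let $\Delta\to J$ be a homomorphism with dense image from an abstract group
to a connected topological group. For $V\subset J$ denote by
$\Delta_V\subset\Delta$ the preimage of $V$. Let $r_1,r_2:\Delta\to\bG(\CC)$
be homomorphisms, of which $r_1$ has Zariski dense image. Suppose that for
some non-empty open $V\subset J$ we have $r_1(\delta)\sim r_2(\delta)$ for all
$\delta\in\Delta_V$. Then $r_2=c\,r_1c^{-1}$ for some $c\in\bG(\CC)$.
\end{Prop}

\begin{proof}
Put $r=(r_1,r_2)$. For an open $W\subset J$ let $Z_W$ be the Zariski closure
of $r(\Delta_W)$ in $\bG(\CC)^2$. Among the open neighborhoods of $1$ choose
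$W$ with $Z:=Z_W$ minimal. Then $Z_{W'}=Z$ for all smaller neighborhoods $W'$.
Taking $W'$ with $W'W'^{-1}\subset W$, we get $ZZ^{-1}\subset Z$, so $Z$ is a
group.

The closure in $J$ of the image of $r^{-1}(Z)$ is a subgroup containing $W$,
hence is all of $J$. So for each $\delta\in\Delta$ there is
$\delta'\in r^{-1}(Z)$ with $\delta^{-1}\delta'\in\Delta_W$, and therefore
$r(\delta)\in Z$. Thus $Z$ is the Zariski closure of $r(\Delta)$. Now take
$\delta\in\Delta_V$. For small $W'$ we have $\delta\Delta_{W'}\subset\Delta_V$,
whence $Z_V\supset r(\delta)Z=Z$. We conclude that $a\sim b$ for all
$(a,b)\in Z$.

The first projection $Z\to\bG(\CC)$ is onto. Hence the elements $a$ with
$(a,1)\in Z$ form a closed normal subgroup of $\bG(\CC)$. They are unipotent,
since $a\sim1$, so this subgroup is trivial. The second projection is
therefore injective, and it is onto because $\dim Z\ge\dim\bG$. By symmetry
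the first projection is injective too. So $Z$ is the graph of an automorphism
of $\bG_\CC$. This automorphism fixes the character of every irreducible
representation. Hence it acts trivially on the Dynkin diagram and is inner.
\end{proof}

\begin{Lem}\label{L:tuple}
Every Zariski dense subgroup of $\bG(\CC)$ contains elements $a_1,\dots,a_n$
such that $g\mapsto(ga_kg^{-1})_k$ is a closed immersion $\bG_\CC\to\bG^n_\CC$.
\end{Lem}

\begin{proof}
Let $E\subset\End\fg$ be the linear span of $\Ad\bG(\CC)$. By density we can
choose the $a_k$ so that the $\Ad a_k$ form a basis of $E$. As $\bG$ is
adjoint, its action on $E$ by conjugation is faithful, and so defines a closed
immersion $\bG_\CC\to\mathbf{SL}(E)\subset\End E\cong E^n$. This is the
composite of our map with $\Ad:\bG_\CC^n\to E^n$, so our map is a closed
immersion as well.
\end{proof}

\section{Triples and their properties}

Fix a Shimura pair $(\bG,M)$. The following notions are those of
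\cite[3.4, 3.6]{Va3}. The letter $S$ always denotes a compact open subgroup of
$\bG(\Af)$.

\begin{Def}\label{D:triple}
A \emph{triple} $T$ consists of the following $\bG(\Af)$-equivariant data.

i) A $\CC$-scheme $X=\varprojlim X_S$, whose quotients $X_S=S\bs X$ are
quasi-projective. For small $S$ they are smooth and the transition maps are
finite \'etale.

ii) A $\bG_\CC$-torsor $P\to X$ with a flat connection $\cH\subset T(P)$.

iii) A $\bG_\CC$-equivariant morphism $\rho:P\to\check M$ for which all the
maps $d\rho:\cH_p\to T_{\rho(p)}\check M$ are bijective.

Here $\bG(\Af)$ acts trivially on $\check M$. As usual the action is meant to
be continuous: for small $S$ the data $(P,\cH,\rho)$, with their $S$-action,
are pulled back from data $(P_S,\cH_S,\rho)$ over $X_S$. We impose no
condition on $\cH_S$ at infinity.
\end{Def}

\begin{Emp}\label{E:an}
For small $S$ all the coverings in the tower split over any ball in $X_S\an$.
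This makes $X(\CC)$ into a complex manifold $X\an$, which is a covering of
$X_S\an$ whose fibers are the $S$-orbits. We put
$P\an=P_S\an\times_{X_S\an}X\an$. The group $\cG$ acts on $P\an$, and we write
$\Gamma_p\subset\cG$ for the stabilizer of a point $p$.
\end{Emp}

\begin{Emp}
The Shimura variety of $(\bG,M)$ and its standard principal bundle form a
triple $T(\bG,M)=(X';(P',\cH');\rho')$, see \cite[3.2--3.4]{Va3}. With the
discrete topology on $\bG(\Af)$, it is given by
\begin{equation}\label{e:shim}
(P')\an=(\cG\times M)/\bG(\QQ)=(\cG\times M^0)/\bG(\QQ)_+,
\end{equation}
where $(g,m)q=(gq,q^{-1}m)$. The second equality holds for every component
$M^0$, since $\bG(\QQ)$ is dense in $\bG(\RR)$. The sets $\{g\}\times M^0$ are
horizontal, $\rho'[g,m]=g_\infty m$, and $X'_S$ has the algebraic structure of
Theorem~\ref{T:known}~c).
\end{Emp}

\begin{Emp}\label{E:prop}
We consider the following properties of a triple.

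a) The connected components of $X$ form one $\bG(\Af)$-orbit.

b) The pair $(P,\cH)$ has no $\bG(\Af)$-equivariant reduction to a proper
algebraic subgroup of $\bG_\CC$.

c) For small $S$, no subvariety of $X_S$ of positive dimension is a
homogeneous space of $\bG_\CC$.

d) For some $p$, the image of $(\Gamma_p)_\infty$ in $\Aut(\check M)$ has a
maximal torus in its Zariski closure.

e) For all $p$ and $\gamma\in\Gamma_p$, the operator $\Ad\gamma_\infty$ is
diagonalizable with eigenvalues on the unit circle.

f) For all $p$, all number fields $L$ and all class functions $f$ on $\bG_L$,
the set $f(\Gamma_p)$ lies in the diagonal copy of $L$ in
$L\otimes_\QQ(\CC\times\Af)$.

g) Each $\Gamma_p$ is the group of all rational points of its algebraic
envelope $\bG_p$ over $\QQ$.
\end{Emp}

\begin{Emp}
Class functions are spanned by those defined over $\QQ$. So f) gives
\begin{equation}\label{e:f}
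\tau(\gamma_v)\sim\gamma_\infty\qquad(\gamma\in\Gamma_p),
\end{equation}
where either $v=\infty$ and $\tau\in\Aut(\CC)$, or $v=\ell$ and
$\tau:\QQ_\ell\to\CC$ is a field embedding.

The envelope in g) is the one specified in \cite[Rem.~3.9]{Va3}. One projects
$(\Gamma_p)_\infty$ to a Levi subgroup of its Zariski closure and takes the
$\QQ$-span $E_p$ of the image in $\End\fg$. Then $\bG_p$ is the Zariski closure
of $\Gamma_p$ in $\mathbf{GL}(E_p)$, where it acts by left multiplication.
Suppose that $\Gamma_p$ lies in $\bG(\QQ)$ and is relatively compact in
$\bG(\RR)$. Then its Zariski closure in $\bG$ is reductive and acts faithfully
on $E_p$, so it equals $\bG_p$. We will need only this case of g), namely:

g$'$) If $\Gamma_p$ lies in $\bG(\QQ)$ and is relatively compact in $\bG(\RR)$,
then it contains all rational points of its Zariski closure in $\bG$.
\end{Emp}

\section{Main Theorem}

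\begin{Main}[{Varshavsky \cite[4.1]{Va3}}]
Let $(\bG,M)$ be a Shimura pair. Every triple with the properties a)--g) of
\ref{E:prop} is isomorphic to $T(\bG,M)$.
\end{Main}

\begin{Rem}
1) In \cite{Va3} property b) serves to make the monodromy Zariski dense, which
amounts to admitting holomorphic reductions in b). We use it in the same way.
The appendix derives this density from a), d), e) and f). So the theorem holds
also if b) refers to algebraic reductions only, and even if b) is omitted.

2) It matters that g) refers to the envelope, as it does in \cite{Va3}, and not
to an abstract isomorphism with some group of rational points. For example,
take $\bG=\mathbf{PGL}_2$, and let $\bG(\Af)$ act on two copies of $T(\bG,M)$,
exchanging them when $\det g_2$ has odd valuation. Properties a)--f) persist.
Each non-trivial $\Gamma_p$ has finite index in $K^\times/\QQ^\times$ for an
imaginary quadratic field $K$. Abstractly it is the product of a finite group
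and a free abelian group of countable rank, and the latter is isomorphic to
the group of norm one elements of a cubic field. But the element
$\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)\in\bG(\Af)$ fixes a
point of $X'$ and no point of the doubled tower.
\end{Rem}

\section{Proof of the Main Theorem}

Fix $S$ so small that c) and the conditions of Definition~\ref{D:triple} apply
to it, and that $\bG(\QQ)\cap g^{-1}Sg$ is torsion-free for all $g\in\bG(\Af)$.

\medskip
{\bf Step 0}. Passage to a leaf.

By a \emph{leaf} we mean a maximal connected integral manifold of $\cH$ in
$P\an$. A leaf is a covering of a component of $X_S\an$, and $\rho$ is locally
biholomorphic on it.

The group $\cG$ permutes the leaves transitively. Indeed, by a) we can move one
of two given leaves so that both cover the same component of $X_S\an$. The
fibers of $P\an\to X_S\an$ are orbits of $\bG(\CC)\times S$, so after a further
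translation the two leaves meet, and then they coincide.

Let $D$ be a leaf, and let $\Delta\subset\cG$ be its stabilizer. An element of
$\cG$ which takes one point of $D$ into $D$ belongs to $\Delta$. Hence
\begin{equation}\label{e:P}
P\an=(\cG\times D)/\Delta,\qquad\Gamma_x\subset\Delta\quad(x\in D).
\end{equation}
If $\mathbf H$ is the Zariski closure of $\Delta_\infty$, then
$(\mathbf H(\CC)\times\bG(\Af))D$ is an equivariant reduction of $(P\an,\cH)$
to $\mathbf H$. So $\Delta_\infty$ \emph{is Zariski dense} in $\bG_\CC$. This
is our only use of b).

Replacing $D$ by $gD$ replaces $\Delta$ by $g\Delta g^{-1}$ and $\rho(D)$ by
$g_\infty\rho(D)$. We will show that $D$ can be chosen so that

\smallskip
$(*)$ $\rho$ maps $D$ isomorphically onto a component $M^0$ of $M$, and
$\Delta_\infty$ is a dense subgroup of $\bG(\RR)^0$;

$(**)$ $\Delta=\bG(\QQ)_+$.

\medskip
{\bf Step 1}. Proof of $(*)$.

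I) For $g\in\bG(\CC)$ let $\chi_i(g)\in\CC[t]$ be the characteristic polynomial
of $\Ad g$ on $\fg_i$, divided by $(t-1)^{\operatorname{rk}\fg_i}$. Its zeros
are the values of the roots of $\fg_i$ on the semisimple part of $g$.
\emph{There exist $y\in D$ and $\gamma\in\Gamma_y$ such that the zeros of each
$\chi_i(\gamma_\infty)$ are simple and are not roots of unity.}

By Step 0 we can take $y\in D$ as in d). Since $\bG$ is $\QQ$-simple,
$\Aut(\CC)$ permutes the $\fg_i$ transitively. By \eqref{e:f} it permutes the
polynomials $\chi_i(\gamma_\infty)$ in the same way, for every
$\gamma\in\Gamma_y$. So it suffices to treat one index $i$, which we choose
with $\dim\check M_i>0$. Moreover, $\prod_j\chi_j(\gamma_\infty)$ lies in
$\QQ[t]$. Hence there is an $N\ge1$, independent of $\gamma$, such that all
roots of unity among its zeros have order dividing $N$. The condition that
$(t^N-1)\chi_i(g)$ have simple zeros defines a Zariski open subset of
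$\bG_i(\CC)$ which meets every maximal torus. By d) it holds for some
$\gamma_\infty$ with $\gamma\in\Gamma_y$.

II) Next we complete $\Delta$ to a Lie group. Fix $o\in\check M(\CC)$ with
stabilizer $Q\subset\bG(\CC)$, and put
\[
B=\{(x,u)\in D\times\bG(\CC)\mid\rho(x)=uo\}.
\]
This is a principal $Q$-bundle over $D$, so it is connected. The projection
$\beta:B\to\bG(\CC)$ is a local diffeomorphism. Give $B$ the pull-back of a
left-invariant Riemannian metric. Then $\Delta$ acts on $B$ by the isometries
$(x,u)\mapsto(\delta x,\delta_\infty u)$. Let $J$ be the closure of its image
in the isometry group. By Theorem~\ref{T:known}~a) it is a Lie group acting
properly on $B$.

By continuity $J$ commutes with $Q$, so it acts smoothly on $D=B/Q$. Also by
continuity, for $a\in J$ the element $\phi(a)=\beta(ab)\beta(b)^{-1}$ does not
depend on $b\in B$. Thus $\phi:J\to\bG(\CC)$ is a continuous homomorphism
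extending $\delta\mapsto\delta_\infty$, and $\rho(ax)=\phi(a)\rho(x)$.

Since $\beta$ has discrete fibers, $d\phi$ is injective, and we regard
$\fj=\Lie J$ as a real subalgebra of $\fg$. For $x\in D$ let $\fq_x$ be the
parabolic subalgebra $\rho(x)$. Since $\rho|_D$ has discrete fibers,
$\fk_x:=\fj\cap\fq_x$ is the Lie algebra of the stabilizer of $x$ in $J$.

III) \emph{The algebra $\fk_y$ contains a regular semisimple element of $\fg$.}

Let $C$ be the closure in $J$ of the group generated by the element $\gamma$ of
I). By e), the orbit $\{(y,\gamma_\infty^nu)\}_n$ of a point $(y,u)\in B$ is
relatively compact. So $C$ is compact and has finitely many components. It
fixes $y$, and $\phi(C)$ lies in the maximal torus containing $\gamma_\infty$.
By I) every root has infinite image on $\phi(C)$. Hence no root vanishes
identically on $\Lie C\subset\fk_y$.

IV) \emph{Suppose that $\fk_x$ contains a regular semisimple element. Then all
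elements of some non-empty open subset of $J^0$ have fixed points in $D$, and
$\ad\xi$ has purely imaginary eigenvalues for every $\xi\in\fk_x$.}

Regular semisimple elements are dense in $\fk_x$, as their complement is the
zero set of a non-zero polynomial. So we may assume that $\xi$ is one of them.
Its centralizer is then a Cartan subalgebra contained in $\fq_x$. For small
$s>0$ the element $a=\exp(s\xi)\in J^0$ fixes $x$, and its eigenvalues on
$T_xD=\fg/\fq_x$ have the form $e^{s\alpha(\xi)}\neq1$, with $\alpha$ a root.
By the implicit function theorem all elements of $J$ near $a$ have a fixed
point in $D$. Therefore $a$ is a limit of elements of $\Delta$ to which e)
applies. So the eigenvalues of $\Ad\phi(a)=e^{s\ad\xi}$ lie on the unit circle.

V) \emph{The algebra $\fj$ is a real form of $\fg$.}

The complex subspaces $\fj+\sqrt{-1}\,\fj$ and $\fj\cap\sqrt{-1}\,\fj$ are
stable under the Zariski dense group $\Delta_\infty$, so they are ideals. The
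first contains a regular semisimple element, hence equals $\fg$. If the second
contained some $\fg_i$, then $\fk_y\supset\fg_i\cap\fq_y$ would contain a
complex Cartan subalgebra of $\fg_i$. This is impossible by III) and IV).

VI) \emph{The group $J^0$ is transitive on $D$.}

Let $x\in D$, and let a bar denote complex conjugation with respect to $\fj$.
The complexification of $\fk_x$ is $\fq_x\cap\bar\fq_x$. Like any intersection
of two parabolic subalgebras, it contains a Cartan subalgebra of $\fg$. So
$\fk_x$ contains a regular semisimple element. Let $\ft\subset\fk_x$ be its
centralizer in $\fj$. By IV) all roots are imaginary on $\ft$. Thus $\ft$ is
the Lie algebra of the maximal compact subgroup of a maximal torus of
$\bG(\CC)$, and the bar exchanges opposite root spaces.

This torus fixes $\rho(x)$, so it has a cocharacter $\mu$, conjugate to
$\mu_h$, whose weight spaces satisfy $\fq_x=\fg^{-1}\oplus\fg^0$. Then
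$\Lie\mu(S^1)\subset\ft$ and $\fk_x\otimes\CC=\fq_x\cap\bar\fq_x=\fg^0$. Hence
$\dim_\RR\fj/\fk_x=2\dim_\CC\fg^1=\dim_\RR D$. So all $J^0$-orbits in $D$ are
open, and there is only one.

VII) Put $\Omega=\rho(D)$. By VI) the map $\rho:D\to\Omega$ is an equivariant
local isomorphism of homogeneous spaces, hence a covering. The bar preserves
each $\fg_i$, because it exchanges opposite root spaces. So
$\fj=\bigoplus\fj_i$ and $\Omega=\prod\Omega_i$, with $\Omega_i$ an open orbit
in $\check M_i$.

Keep the notation of VI), and choose a Cartan involution $\theta$ of $\fj$
which is trivial on $\ft$. It acts on each root space by a sign, so it
preserves $\fk_x$. If $\theta\xi=-\xi$ for $\xi\in\fj$, then $\ad\xi$ is
diagonalizable over $\RR$. Hence, by IV), $\theta$ is trivial on $\fk_x$ and on
$\fg^0$. Choose simple roots for which $\mu$ is dominant. The highest root of
$\fg_i$ has weight at most $1$, so at most one simple root of $\fg_i$ has
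non-zero weight. Since $\theta$ is determined by its signs on the simple roots,
there are two cases for each $i$:

\begin{itemize}
\item $\theta=\Ad\mu(-1)$ on $\fg_i$. By \ref{E:form}, the pair
$(\fj_i,\Omega_i)$ is then conjugate to $(\Lie\bG_i(\RR),M_i^0)$.
\item $\theta=1$ on $\fg_i$ and $\dim\check M_i>0$. Then $\fj_i$ is compact, so
$\Omega_i=\check M_i$.
\end{itemize}

\noindent In both cases $\Omega_i$ is simply connected. Therefore
$\rho:D\to\Omega$ is an isomorphism.

VIII) Suppose that the second case occurs, and consider a slice
$F=\check M_i\times\{\mathrm{pt}\}$ of $D=\Omega$. If two points of $F$ have the
same image in $X_S$, then they differ by some
$\delta\in\Delta\cap(\bG(\CC)\times S)$. This $\delta$ acts on $\Omega$ factor
by factor, so it preserves $F$. Every element of $\bG_i(\CC)$ has a fixed point
on the flag variety $\check M_i$. Thus $\delta$ is a deck transformation of $D$
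over $X_S\an$ with a fixed point, and it acts trivially. Hence $F\to X_S\an$ is
a closed embedding. It is algebraic by GAGA, which contradicts c).

So after translating $D$ we have $\fj=\Lie\bG(\RR)$ and $\Omega=M^0$. The group
$\phi(J)$ normalizes $\fj$, so it lies in $\bG(\RR)$, because $\bG$ is adjoint.
It contains $\bG(\RR)^0$ and preserves $M^0$, hence equals $\bG(\RR)^0$. Since
$\Delta$ has dense image in $J$, this proves $(*)$.

\medskip
{\bf Step 2}. Proof of $(**)$.

I) Let $(v,\tau)$ be as in \eqref{e:f}. By $(*)$ and \ref{E:pair}, every
$\delta\in\Delta$ with $\delta_\infty\in U$ fixes a point of $D$, and so
satisfies $\tau(\delta_v)\sim\delta_\infty$. Proposition~\ref{P:key}, applied
to $\Delta\to\bG(\RR)^0$, gives $c_\tau\in\bG(\CC)$ such that
\begin{equation}\label{e:conj}
\tau(\delta_v)=c_\tau\,\delta_\infty\,c_\tau^{-1}\qquad
\text{for all }\delta\in\Delta.
\end{equation}

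II) \emph{We can choose $D$ so that $\Delta\subset\bG(\QQ)_+$.}

Take a tuple $\underline\delta\in\Delta^n\subset\bG^n(\mathbb A)$ such that
$\underline\delta_\infty$ is as in Lemma~\ref{L:tuple}. Let
$Y\subset\bG^n_\CC$ be the orbit of $\underline\delta_\infty$ under
simultaneous conjugation. It is a closed subvariety and a $\bG_\CC$-torsor. By
\eqref{e:conj} for $v=\infty$ it is stable under $\Aut(\CC)$, so it is a
$\bG$-torsor over $\QQ$. By \eqref{e:conj} for $v=\ell$ we have
$\underline\delta_\ell\in Y(\QQ_\ell)$, and by $(*)$ we have
$\underline\delta_\infty\in Y(\RR)$. Since $Y$ is closed in $\bG^n$, this means
that $\underline\delta\in Y(\mathbb A)$.

By the Hasse principle the torsor $Y$ is trivial. Hence there is
$g\in\bG(\mathbb A)$ with $g\underline\delta g^{-1}\in Y(\QQ)$. Replace $D$ by
$gD$. Then $(*)$ still holds, with the component $g_\infty M^0$, and so does
I). Now $\Delta$ contains a tuple of elements of $\bG(\QQ)$ whose centralizer
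in $\bG(\CC)$ is trivial. Applying \eqref{e:conj} to these elements, we get
$c_\tau=1$ for every $\tau$. So \eqref{e:conj} says that
$\delta_\infty\in\bG(\QQ)$ and $\delta_\ell=\delta_\infty$ for all
$\delta\in\Delta$ and all $\ell$.

III) \emph{The index of $\Delta$ in $\bG(\QQ)_+$ is finite.}

Identify $D$ with $M^0$. By \eqref{e:P} and \eqref{e:shim} there is a natural
$\cG$-equivariant holomorphic map $\psi:P\an\to(P')\an$, compatible with the
connections and the period maps. It induces a map
\[
\psi_S:X_S\an=(S\bs\bG(\Af)\times M^0)/\Delta\longrightarrow
(S\bs\bG(\Af)\times M^0)/\bG(\QQ)_+=(X'_S)\an .
\]
By our choice of $S$, the group $\bG(\QQ)_+$ acts freely and properly
discontinuously on $S\bs\bG(\Af)\times M^0$. So $\psi_S$ is a covering of
degree $[\bG(\QQ)_+:\Delta]$. It is algebraic by Theorem~\ref{T:known}~c),
hence its degree is finite.

IV) Let $q\in\bG(\QQ)_+$. We have to show that $q\in\Delta$. Since $\Delta$ is
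dense in $\bG(\RR)^0$, we may multiply $q$ by an element of $\Delta$ and assume
that $q\in U$. The connected centralizer $\mathbf A$ of $q$ is then a
$\QQ$-torus containing $q$, and $\mathbf A(\RR)\subset\bG(\RR)^0$ fixes a point
$x\in D$. By III) the group $\mathbf A(\QQ)\cap\Delta\subset\Gamma_x$ has finite
index in $\mathbf A(\QQ)$, so it is Zariski dense in $\mathbf A$. Thus $q$ is a
rational point of the Zariski closure of $\Gamma_x$. The group
$\Gamma_x\subset\bG(\QQ)$ fixes a point of $M^0$, so it is relatively compact
in $\bG(\RR)$. Now g$'$) gives $q\in\Gamma_x\subset\Delta$, which proves $(**)$.

\medskip
{\bf Step 3}. Algebraicity.

By $(**)$, $\psi$ is an isomorphism of analytic triples. For all small $S$ the
map $\psi_S$ is a bijective \'etale morphism, so we can identify $X$ with $X'$.
It remains to check that the induced isomorphism of torsors
$\Psi:P_S\an\to(P'_S)\an$ is algebraic. If some $\bG_i(\RR)$ is compact, then
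$X_S$ is projective, and this follows from GAGA.

Otherwise $\bG(\CC)$ acts faithfully on $\check M$. Give
$P_S\times_{X_S}P'_S$ the product connection. Let $Z$ be the set of its points
$w$ such that $\rho=\rho'$ near $w$ on the leaf through $w$. This set is
Zariski closed: locally it is defined by the equations of $\{\rho=\rho'\}$ and
all their iterated derivatives along algebraic horizontal vector fields. On the
leaf through $w=(p,g\Psi(p))$, where $g\in\bG(\CC)$, we have $\rho'=g\rho$. So
$w\in Z$ if and only if $g$ is the identity on an open subset of $\check M$,
that is, if and only if $g=1$. Thus $Z$ is the graph of $\Psi$. A holomorphic
map with Zariski closed graph is algebraic \cite{Se}, and the Main Theorem is
proved. \qed

\appendix
\section{On property b)}

The problem of describing triples which violate b), d) or e) is raised in
\cite[Rem.~4.2~b)]{Va3}. We show that b) cannot fail alone. We use Chebotarev's
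theorem and the following result of Borel and Tits \cite[\S3]{BT}: over a field
$k$ of characteristic zero, the normalizer of a non-trivial unipotent
$k$-subgroup of a semisimple group lies in a proper parabolic $k$-subgroup.

\begin{Prop}
If a triple satisfies a), d), e) and f), then $\Delta_\infty$ is Zariski dense
in $\bG_\CC$ for every leaf $D$, and b) holds.
\end{Prop}

\begin{proof}
Formula \eqref{e:P} and parts I)--IV) of Step 1 use only a), d), e) and f). We
keep their notation, in particular the element $\gamma$.

I) Let $K\subset\CC$ be a finite Galois extension of $\QQ$ which splits $\bG$
and contains the zeros of all the $\chi_i(\gamma_\infty)$. By Chebotarev's
theorem there is a prime $\lambda\mid\ell$ of $K$ whose decomposition group is
generated by complex conjugation, and such that $\bG$ is quasi-split over
$\QQ_\ell$. Embed $K_\lambda$ into $\CC$ over $K$. Then
$K\cap\QQ_\ell=K\cap\RR$. So the $\bG_i$ are defined over $\QQ_\ell$, and
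$\chi_i(\gamma_\ell)=\chi_i(\gamma_\infty)$ by \eqref{e:f}.

We claim that $\gamma_\ell$ lies in no proper parabolic $\QQ_\ell$-subgroup.
Otherwise its component in some $\bG_i$ would lie in a parabolic
$\QQ_\ell$-subgroup of $\bG_i$ with nilradical $\mathfrak n\ne0$. The product
of its characteristic polynomials on $\mathfrak n$ and on the dual
$\mathfrak n^*$ divides $\chi_i(\gamma_\infty)$. The first of them has
coefficients in $K\cap\QQ_\ell\subset\RR$. So if $z$ is an eigenvalue on
$\mathfrak n$, then so is $\bar z$, which equals $z^{-1}$ by e). Then $z$ is
also an eigenvalue on $\mathfrak n^*$, whereas $\chi_i(\gamma_\infty)$ has
simple zeros.

II) Let $\mathbf H$ be the Zariski closure of $\Delta_\ell$ in
$\bG_{\QQ_\ell}$. By I) and the theorem of Borel and Tits, $\mathbf H$ is
reductive. So it acts through a finite group on the line
$\bigwedge^d\Lie\mathbf H=\QQ_\ell w$ in $\bigwedge^d\Lie\bG_{\QQ_\ell}$, where
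$d=\dim\mathbf H$. By \eqref{e:P}, the set $S\bs\bG(\Af)/\Delta=\pi_0(X_S)$ is
finite. Hence $\bG(\QQ_\ell)$ is the product of a compact set and $\Delta_\ell$,
and the orbit $\bG(\QQ_\ell)w$ is bounded.

A bounded polynomial on $\QQ_\ell$ is constant, so $w$ is fixed by all
one-parameter unipotent subgroups of $\bG(\QQ_\ell)$. These generate a Zariski
dense subgroup, since $\bG_{\QQ_\ell}$ is quasi-split. Thus $\mathbf H^0$ is
normal. As $\gamma_\ell$ has infinite order in every $\bG_i$, we get
$\mathbf H=\bG_{\QQ_\ell}$.

III) Let $\Delta'\subset\Delta$ be the preimage of $J^0$. It has dense image in
$J^0$ and is normal in $\Delta$. It contains a positive power of $\gamma$,
because the group $C$ of Step~1,~III) is compact. By II) the Zariski closure of
$\Delta'_\ell$ is therefore normal and has infinite image in every $\bG_i$, so
it is the whole group.

By Step 1, III)--IV) and \eqref{e:f}, we have $\delta_\ell\sim\delta_\infty$
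for all $\delta\in\Delta'$ over some non-empty open subset of $J^0$. Apply
Proposition~\ref{P:key} to $\Delta'\to J^0$, with $r_1(\delta)=\delta_\ell$ and
$r_2(\delta)=\delta_\infty$. It shows that $\Delta'_\infty$ is conjugate to
$\Delta'_\ell$, hence Zariski dense.

Finally, an equivariant reduction of $(P,\cH)$, algebraic or holomorphic,
contains some leaf, and its structure group contains the group $\Delta_\infty$
of that leaf. This gives b).
\end{proof}

\end{document}
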